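\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\NN{\mathbb{N}}
\newcommand\TT{\mathbb{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Ff{\mathcal F}
\newcommand\Gg{\mathcal G}
\newcommand\Kk{\mathcal K}
\newcommand\Rr{\mathcal R}
\newcommand\Vv{\mathcal V}
\newcommand\one{\mathbf 1}
\newcommand\MCE{\operatorname{MCE}}
\newcommand\lsp{\operatorname{span}}
\newcommand\cp{C^*(\Lambda)\times_{\tilde\alpha}\ZZ^l}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Crossed products by graded actions]{Crossed products of $k$-graph $C^*$-algebras by graded actions}
\author{Claude}
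\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ZZ^l$ act by degree-preserving automorphisms on the groupoid of a finitely aligned $k$-graph. We show that the crossed product is Morita equivalent to the $C^*$-algebra of a row-finite $(k+l+1)$-graph, and is isomorphic to that of a $(k+l)$-graph when the action is by block codes. The rank $k+l+1$ is optimal for all $k,l\ge1$, and the groups $\ZZ^l$ are the only countable groups for which such a theorem holds. We also show that every stable UCT Kirchberg algebra is the $C^*$-algebra of a row-finite $2$-graph.
\end{abstract}

\maketitle

\section{Introduction}

Much of the structure of a higher-rank graph algebra \cite{KP,RSY} can be computed from the underlying graph. It is therefore useful to know which constructions keep us inside this class of algebras. For crossed products there are two basic results. If a group acts freely on a $k$-graph, then the crossed product is Morita equivalent to the algebra of the quotient $k$-graph \cite[Theorem~5.7]{KP}. For the group $\ZZ^l$, Farthing, Pask and Sims removed the hypothesis of freeness: an action by automorphisms of a finitely aligned $k$-graph $\Lambda$ has crossed product isomorphic to the algebra of a $(k+l)$-graph $\Lambda\times_\alpha\ZZ^l$ \cite[Theorem~3.5]{FPS}.

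Their construction has since been placed in the setting of $k$-morphs \cite{KPS} and extended to twisted algebras \cite{BDKP}. Crossed products by other groups can be described using the larger class of self-similar $k$-graph algebras \cite{LY}. For finite groups acting on locally finite directed graphs without sources, they are Morita equivalent to graph algebras \cite[Theorem~8.2]{De}. In all of these crossed products the group acts on the graph itself, which is a severe restriction. A finite $k$-graph has only finitely many automorphisms, while its path space often has symmetries of infinite order.

In this article we allow $\ZZ^l$ to act by arbitrary degree-preserving automorphisms of the groupoid of $\Lambda$. We call such actions \emph{graded}. Suppose first that the action is by \emph{block codes}. This includes every action considered in \cite{FPS}, and every graded action when $\Lambda$ is finite with no sources. We prove that the crossed product is then isomorphic to a $(k+l)$-graph algebra (Theorem~\ref{thm:codes}). Conversely, after stabilisation, the algebra of every row-finite $(k+l)$-graph with no sources arises in this way (Theorem~\ref{thm:converse}). For a general graded action on a finitely aligned $k$-graph, we prove that the crossed product is Morita equivalent to the algebra of a row-finite $(k+l+1)$-graph with no sources (Theorem~\ref{thm:graded}).

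The last result is sharp in three respects. For no $k,l\ge1$ can the rank $k+l+1$ be lowered (Theorem~\ref{thm:rank}). No other countable group can take the place of the groups $\ZZ^l$, even for actions by automorphisms of $2$-graphs (Theorem~\ref{thm:groups}); in particular the result fails for $\ZZ/2\ZZ$. Finally, it fails for groupoid automorphisms which do not preserve degree (Remark~\ref{rmk:klein}).

The case $l=0$ is of independent interest. Drinen and Tomforde showed that every graph algebra is Morita equivalent to that of a row-finite graph with no sources \cite{DT}. In higher rank one can remove sources from row-finite graphs \cite{Far,Web}, but Webster notes in \cite{Web} that no full desingularisation was available, and we know of none since. We obtain one at the cost of raising the rank by one. We do not determine whether that cost is necessary when $l=0$.

For Kirchberg algebras much smaller ranks suffice. Those satisfying the UCT are modelled by hybrids of $1$-graphs and $2$-graphs \cite{Sp}, by topological graphs \cite{Kat}, by direct limits of $2$-graph algebras \cite{RSS}, and by other groupoids \cite{ES,DPS}. We show that in the stable case a single row-finite $2$-graph is enough (Theorem~\ref{thm:kirchberg}).

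\medskip

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:codes} treats block codes, and Section~\ref{sec:graded} treats general graded actions. In Section~\ref{sec:sharp} we use primitive ideals to prove the sharpness results. Section~\ref{sec:K} contains the $K$-theory calculation behind the result on Kirchberg algebras, and its consequence for crossed products by amenable groups.

\section{Preliminaries}\label{sec:prelims}

\subsection{Higher-rank graphs}
We write $e_i$ for the generators of $\NN^k$, $\one$ for $(1,\dots,1)$, and $|m|$ for the sum of the coordinates of $m\in\ZZ^k$. A vector is \emph{strictly positive} if all its coordinates are positive. Matrix units in the compact operators $\Kk$ are denoted $\theta_{i,j}$.

Our conventions for $k$-graphs are those of \cite{RSY,FPS}. Throughout, $k\ge1$, and all $k$-graphs are countable, nonempty and \emph{finitely aligned}: the set $\MCE(\mu,\nu)$ of common extensions of $\mu$ and $\nu$ of degree $d(\mu)\vee d(\nu)$ is always finite. A $k$-graph is \emph{finite} if it has finitely many vertices and edges. The algebra $C^*(\Lambda)$ is universal for partial isometries $\{s_\lambda\}$ such that
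\begin{itemize}
\item[(TCK1)] the $s_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
\item[(TCK2)] $s_\mu s_\nu=s_{\mu\nu}$ when $s(\mu)=r(\nu)$;
\item[(TCK3)] $s_\mu^*s_\nu=\sum_{\mu\xi=\nu\eta\in\MCE(\mu,\nu)}s_\xi s_\eta^*$; and
\item[(CK)] $\prod_{\lambda\in F}(s_v-s_\lambda s_\lambda^*)=0$ for finite exhaustive $F\subset v\Lambda$.
\end{itemize}
Here $F$ is \emph{exhaustive} if each path in $v\Lambda$ has a common extension with a member of $F$. If $\Lambda$ is row-finite with no sources, the last two relations may be replaced by $s_\lambda^*s_\lambda=s_{s(\lambda)}$ and $s_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^*$.

The gauge-invariant uniqueness theorem \cite[Theorem~4.2]{RSY} says that a Cuntz-Krieger family $\{t_\lambda\}$ induces an injective homomorphism of $C^*(\Lambda)$ provided that each $t_v$ is nonzero and $t_\lambda\mapsto z^{d(\lambda)}t_\lambda$ extends to an action of $\TT^k$.

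\subsection{The boundary-path groupoid}
For the following facts see \cite{FMY,Web}. Each point $x$ of the boundary-path space $\partial\Lambda$ has a degree $d(x)\in(\NN\cup\{\infty\})^k$. For $n\le d(x)$ it factorises as $x(0,n)\sigma^n(x)$ with $\sigma^n(x)\in\partial\Lambda$. If $\Lambda$ is row-finite with no sources, $\partial\Lambda$ is the infinite-path space $\Lambda^\infty$.

The cylinders $Z(\lambda)=\{\lambda x\}$ are nonempty compact open sets. The sets $Z(\lambda)\setminus\bigcup_{\mu\in F}Z(\lambda\mu)$, with $F$ finite, form a base for the topology. Such a set is empty if $F$ is exhaustive, and contains a cylinder otherwise. So every nonempty open set contains a cylinder.

We write $x\equiv_ny$ if $d(x),d(y)\ge n$ and $x(0,n)=y(0,n)$. Thus $x\equiv_{p+q}y$ if and only if $x\equiv_py$ and $\sigma^px\equiv_q\sigma^py$.

The groupoid $\Gg_\Lambda=\{(x,p-q,y):\sigma^px=\sigma^qy\}$ is second countable, Hausdorff, ample and amenable. It is covered by the compact open bisections $Z(\mu,\nu)=\{(\mu x,d(\mu)-d(\nu),\nu x)\}$. We identify $C^*(\Lambda)$ with $C^*(\Gg_\Lambda)$ so that $s_\mu s_\nu^*=1_{Z(\mu,\nu)}$. The indicator function of any compact open set is a linear combination of these elements.

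\subsection{Graded actions}
An action $\beta$ of a countable group $G$ on an ample groupoid $\Gg$ induces an action $\tilde\beta$ on $C^*(\Gg)$. The crossed product is the $C^*$-algebra of $\Gg\rtimes G$, which is $\Gg\times G$ with product $(\gamma,g)(\gamma',g')=(\gamma\beta_g(\gamma'),gg')$. The canonical unitaries $U_g$ satisfy $1_BU_g=1_{B\times\{g\}}$ and $U_g1_BU_g^*=1_{\beta_g(B)}$. If $\Gg$ and $G$ are amenable, so is $\Gg\rtimes G$.

A \emph{graded automorphism} is a homeomorphism $h$ of $\partial\Lambda$ for which $(x,n,y)\mapsto(hx,n,hy)$ is an automorphism of the topological groupoid $\Gg_\Lambda$. (Compare the eventual conjugacies of \cite{CR}.) A \emph{graded action} on $\Lambda$ is an action by graded automorphisms. Given a graded action $\alpha$ of $\ZZ^l$, we write the element $((x,n,\alpha_my),m)$ of $\Gg_\Lambda\rtimes\ZZ^l$ as $(x,(n,m),y)$. Then $(x,g,y)(y,g',z)=(x,g+g',z)$.

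\section{Crossed products by block codes as higher-rank graph algebras}\label{sec:codes}

In this section we build a $(k+l)$-graph from an action by block codes. The idea is to compose each generator with a power of the shift, so that its local inverses do not increase distances. For one automorphism of a shift of finite type this idea appears in Nasu's work on LR textile systems \cite{Nasu}; see \cite{BGG} for the relation between those systems and $2$-graphs.

Call $N\in\NN^k$ \emph{admissible} if $d(x)\ge N$ for all $x\in\partial\Lambda$. Then $d(x)_i=\infty$ whenever $N_i>0$, so sums of admissible vectors are admissible. The zero vector is always admissible, and every $N$ is admissible if $\Lambda$ is row-finite with no sources.

\begin{dfn}
Let $N$ be admissible. A homeomorphism $h$ of $\partial\Lambda$ is a \emph{block code of range $N$} if $d(hx)=d(x)$ for all $x$ and if, for $g=h^{\pm1}$ and all $n\in\NN^k$,
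\begin{itemize}
\item[(C1)] $x\equiv_{n+N}y$ implies $gx\equiv_ngy$; and
\item[(C2)] $\sigma^Ng\sigma^nx=\sigma^{N+n}gx$ whenever $n\le d(x)$.
\end{itemize}
\end{dfn}

Every automorphism of $\Lambda$ induces a block code of range $0$.

\begin{prop}
The block codes form a group of graded automorphisms. If $\Lambda$ is finite with no sources, then every graded automorphism is a block code.
\end{prop}
\begin{proof}
If $g$ and $h$ have ranges $N$ and $N'$, then $\sigma^{N+N'}gh=(\sigma^Ng)(\sigma^{N'}h)$ commutes with the shifts, and $gh$ has range $N+N'$. The open set $\Gg^{p,q}=\{(x,p-q,y):\sigma^px=\sigma^qy\}$ carries the topology inherited from $\partial\Lambda\times\partial\Lambda$. By (C2), $g^{\pm1}$ maps it continuously into $\Gg^{p+N,q+N}$. So $g$ is a graded automorphism.

Now let $\Lambda$ be finite with no sources, and let $h$ be a graded automorphism. The compact set $h(\Gg^{e_i,0})$ lies in $\Gg^{P+e_i,P}$ for all large $P$. Fix one $P$ which works for every $i$. Then $\sigma^Ph$ commutes with the shifts. By uniform continuity there is $Q$ such that $x\equiv_Qy$ implies $hx\equiv_{P+\one}hy$. Suppose that $x\equiv_{n+Q}y$. Applying this to $\sigma^mx$ and $\sigma^my$ gives $\sigma^{P+m}hx\equiv_\one\sigma^{P+m}hy$ for all $m\le n$. Since also $hx\equiv_Phy$, we get $hx\equiv_{P+n}hy$. The same applies to $h^{-1}$, so $h$ has range $N$ for all large $N$.
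\end{proof}

Fix an action $\alpha$ of $\ZZ^l$ by block codes, and a common range $N$ for the generators $\alpha_{e_j}$. Put $M=4N$ and $T_j=\sigma^N\alpha_{-e_j}$. The $T_j$ preserve degrees of boundary paths. By (C2) they commute with the shifts and with each other, and
\[
T^m:=T_1^{m_1}\cdots T_l^{m_l}=\sigma^{|m|N}\alpha_{-m}\qquad(m\in\NN^l).
\]
For $a=(p,m)\in\NN^{k+l}$, define a map $\tau^a$ and an equivalence relation $\sim_a$ on $\{x:d(x)\ge p\}$ by $\tau^a=\sigma^pT^m$ and
\[
x\sim_ay\iff T^ux\equiv_{M+p}T^uy\ \text{ for all }0\le u\le m.
\]
Write $[x]_a$ for the class of $x$. Note that $[x]_{(p,0)}=Z(x(0,M+p))$.

\begin{lemma}\label{lem:markov}
Let $a,b\in\NN^{k+l}$.
\begin{enumerate}
\item We have $x\sim_{a+b}y$ if and only if $x\sim_ay$ and $\tau^ax\sim_b\tau^ay$.
\item Each $[x]_a$ is compact and open, and $\tau^a$ maps it homeomorphically onto $[\tau^ax]_0$.
\end{enumerate}
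\end{lemma}
\begin{proof}
We first record three properties of $T=T_j$.
\begin{itemize}
\item[(a)] If $x\equiv_{n+2N}y$, then $Tx\equiv_nTy$.
\item[(b)] If $x\equiv_{2N}y$ and $Tx\equiv_nTy$, then $x\equiv_ny$.
\item[(c)] If $z\equiv_MTx$, then there is a unique $y\equiv_Mx$ with $Ty=z$.
\end{itemize}
Let $g=\alpha_{-e_j}$. Property (a) is immediate from (C1). In (b) we have $gx\equiv_Ngy$, hence $gx\equiv_{N+n}gy$, and we apply (C1) to $g^{-1}$. In (c), any solution satisfies $gy=(gx)(0,N)z$. This formula defines a solution, by (C1) for $g^{-1}$.

Given $x$ and $y$, call $u\in\NN^l$ \emph{good} if $T^ux\equiv_MT^uy$. We claim that
\begin{itemize}
\item[(d)] if some increasing lattice path from $0$ to $m$ consists of good points, and $T^mx\equiv_{M+p}T^my$, then $x\sim_{(p,m)}y$.
\end{itemize}
Suppose that $u$ and $u+e_i+e_j$ are good. Then $T^{u+e_j}x\equiv_{2N}T^{u+e_j}y$ by (a), so $u+e_j$ is good by (b). Any two increasing lattice paths from $0$ to $m$ differ by transpositions of adjacent steps, so every $u\le m$ is good. Downward induction from $m$, using (b), now gives $T^ux\equiv_{M+p}T^uy$ for all $u\le m$. This proves (d).

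(1) The ``only if'' part holds because the $T_j$ commute with the shifts. For the converse write $a=(p,m)$ and $b=(q,n)$. For $u\le n$ we know that $\sigma^pT^{m+u}x\equiv_{M+q}\sigma^pT^{m+u}y$. So
\begin{equation}\label{eq:step}
T^{m+u}x\equiv_{M+p+q}T^{m+u}y
\end{equation}
holds as soon as $T^{m+u}x\equiv_pT^{m+u}y$. The latter holds for $u=0$ because $x\sim_ay$. By (a), it holds for $u+e_j$ if \eqref{eq:step} holds for $u$. Hence \eqref{eq:step} holds for all $u\le n$. Now apply (d) to a lattice path from $0$ to $m+n$ through $m$.

(2) This is clear for $a=(p,0)$. For $a=(0,e_j)$ the class is the compact open set $[x]_0\cap T_j^{-1}[T_jx]_0$, and (c) applies. By (1), $[x]_{a+b}$ is the set of $y\in[x]_a$ with $\tau^ay\in[\tau^ax]_b$. So the statements for $a$ and $b$ imply the statement for $a+b$.
\end{proof}

\begin{prop}\label{prp:Xi}
There is a finitely aligned $(k+l)$-graph $\Xi$ whose paths of degree $a$ are the pairs $(a,[x]_a)$, with range $(0,[x]_0)$, source $(0,[\tau^ax]_0)$, and composition
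\[
(a,[x]_a)(b,[\tau^ax]_b)=(a+b,[x]_{a+b}).
\]
If $\Lambda$ is row-finite with no sources, then so is $\Xi$. If $\Lambda$ is also finite, then so is $\Xi$.
\end{prop}
\begin{proof}
Write $C_\xi$ for the class underlying $\xi$. The classes are open, so $\Xi$ is countable. By Lemma~\ref{lem:markov}(2), every composable pair has the displayed form, and by Lemma~\ref{lem:markov}(1),
\begin{equation}\label{eq:comp}
C_{\xi\eta}=\{y\in C_\xi:\tau^{d(\xi)}y\in C_\eta\}.
\end{equation}
So composition is well defined and associative. If $\xi\eta=(a+b,[x]_{a+b})$ with $d(\xi)=a$, then \eqref{eq:comp} forces $C_\xi=[x]_a$ and $C_\eta=[\tau^ax]_b$. This gives the factorisation property. It also shows that $\zeta$ extends $\xi$ exactly when $d(\zeta)\ge d(\xi)$ and $C_\zeta\subset C_\xi$. Hence
\begin{equation}\label{eq:mce}
C_\xi\cap C_\eta=\bigsqcup_{\zeta\in\MCE(\xi,\eta)}C_\zeta,
\end{equation}
and compactness shows that $\Xi$ is finitely aligned.

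If $\Lambda$ is row-finite with no sources, the sets $C_\xi$ with $\xi\in v\Xi^a$ partition the compact set $C_v$, so $v\Xi^a$ is finite and nonempty. The last assertion holds because $\Xi^0$ is in bijection with $\Lambda^M$.
\end{proof}

\begin{theorem}\label{thm:codes}
Let $\Lambda$ be a finitely aligned $k$-graph, let $\alpha$ be an action of $\ZZ^l$ by block codes, and let $\Xi$ be the $(k+l)$-graph of Proposition~\ref{prp:Xi}. For $\xi\in\Xi^{(p,m)}$ put
\[
B_\xi=\{(x,(p+|m|N,m),\tau^{(p,m)}x):x\in C_\xi\}.
\]
Then $s_\xi\mapsto1_{B_\xi}$ extends to an isomorphism $\phi:C^*(\Xi)\to\cp$.
\end{theorem}
\begin{proof}
Put $n=p+|m|N$. The set $B=\{(z,n,\sigma^nz):z\in\alpha_{-m}(C_\xi)\}$ is compact and open in $\Gg_\Lambda$, and $B_\xi=\alpha_m(B)\times\{m\}$. By Lemma~\ref{lem:markov}(2), $B_\xi$ is a compact open bisection with range $C_\xi$ and source $C_{s(\xi)}$. Let $t_\xi=1_{B_\xi}$.

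The $t_v$ are nonzero mutually orthogonal projections, and (TCK2) follows from \eqref{eq:comp}. By \eqref{eq:mce}, $t_\xi t_\xi^*t_\eta t_\eta^*=\sum_{\zeta\in\MCE(\xi,\eta)}t_\zeta t_\zeta^*$, which yields (TCK3). For (CK), let $F\subset v\Xi$ be finite, and suppose that the open set $C_v\setminus\bigcup_{\xi\in F}C_\xi$ is nonempty. It contains a cylinder $Z(\lambda)$, and after extending $\lambda$ we may assume that $d(\lambda)\ge M$. Then $Z(\lambda)=C_\eta$ for some $\eta\in v\Xi$, and $\eta$ has no common extension with any member of $F$. So $F$ is not exhaustive. This proves (CK), so the homomorphism $\phi$ exists.

The continuous cocycle $(x,(n,m),y)\mapsto(n-|m|N,m)$ takes the value $d(\xi)$ on $B_\xi$. It therefore induces an action of $\TT^{k+l}$ as required by the gauge-invariant uniqueness theorem, and $\phi$ is injective.

For $\lambda\in\Lambda^p$, the generator $s_\lambda$ is the finite sum of the $t_\xi$ with $\xi=((p,0),Z(\lambda\nu))$ and $\nu\in s(\lambda)\Lambda^M$. So the image of $\phi$ contains $C^*(\Lambda)$. If $d(\xi)=(0,e_j)$, then $t_\xi=wU_{e_j}$ with $w\in C^*(\Lambda)$, so the image contains
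\[
t_\xi\,\tilde\alpha_{-e_j}(w^*)=ww^*U_{e_j}=1_{C_\xi}U_{e_j}.
\]
For each $v\in\Lambda^0$, the set $Z(v)$ is a finite disjoint union of such $C_\xi$. Hence the image contains $C^*(\Lambda)U_{e_j}$ for all $j$, and $\phi$ is surjective.
\end{proof}

\begin{examples}\label{egs}
(1) If $\alpha$ is an action by automorphisms of $\Lambda$, take $N=0$. The $\sim_{(p,m)}$-classes are the $Z(\lambda)$ with $\lambda\in\Lambda^p$. So $\Xi$ is the graph $\Lambda\times_\alpha\ZZ^l$ of \cite{FPS}, with paths $(\lambda,m)\in\Lambda\times\NN^l$, and $\phi(s_{(\lambda,m)})=s_\lambda U_m$. This recovers \cite[Theorem~3.5]{FPS}.

(2) Let $\Lambda$ be the $1$-graph with one vertex and edge set $\mathbb F_2^2$, so that $C^*(\Lambda)=\mathcal O_4$. The matrix $h=\big(\begin{smallmatrix}0&1\\1&\sigma\end{smallmatrix}\big)\in GL_2(\mathbb F_2[\sigma])$ acts on the group $\Lambda^\infty$ as a block code of range $1$. Suppose that $\sigma^p=\sigma^qh^m$ on a nonempty open set. Then this holds on an open subgroup, and hence as an identity of polynomial matrices. Determinants give $p=q$. The trace of $h^m$ has degree $m$ for $m>0$, so $h$ has infinite order and $m=0$. Thus the minimal groupoid $\Gg_\Lambda\rtimes\ZZ$ is effective, and the crossed product is simple \cite{BCFS}. By Theorem~\ref{thm:codes} it is the algebra of a finite $2$-graph. By contrast, an automorphism of a finite graph has finite order, and never gives a simple crossed product by $\ZZ$.
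\end{examples}

\subsection{Recognising crossed products by block codes}
A $(k+l)$-graph has the form $\Lambda\times_\alpha\ZZ^l$ only if each vertex emits and receives exactly one edge in each of the last $l$ colours. For block codes there is no such restriction, once we stabilise. The next construction is related to the description in \cite{ExS} of the shifts of a higher-rank graph as cellular automata.

\begin{theorem}\label{thm:converse}
Let $k,l\ge1$, and let $\Gamma$ be a row-finite $(k+l)$-graph with no sources. There exist a row-finite $k$-graph $\Lambda$ with no sources and an action $\alpha$ of $\ZZ^l$ by block codes such that $\cp\cong C^*(\Gamma)\otimes\Kk$.
\end{theorem}
\begin{proof}
Let $\rho:\ZZ^l\to\ZZ^l$ move each nonzero coordinate one step towards $0$. For $u\in\ZZ^l$ and $p\in\NN^k$, put
\[
D_u(p)=(p,\ p_1\one+\rho^{p_1}(u)-u)\in\NN^{k+l}.
\]
Then $D_u(p+q)=D_u(p)+D_{\rho^{p_1}(u)}(q)$. So there is a row-finite $k$-graph with no sources given by $\Lambda^p=\{(\xi,u):u\in\ZZ^l,\ \xi\in\Gamma^{D_u(p)}\}$, with $r(\xi,u)=(r(\xi),u)$, $s(\xi,u)=(s(\xi),\rho^{p_1}(u))$ and composition inherited from $\Gamma$. Each $D_u(\NN^k)$ is cofinal in $\NN^{k+l}$. Hence $\Lambda^\infty=\Gamma^\infty\times\ZZ^l$, and $\sigma^p(x,u)=(\sigma^{D_u(p)}x,\rho^{p_1}(u))$.

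Define $\alpha_m(x,u)=(x,u+m)$. We check (C1) and (C2) for $m=\pm e_j$ and $N=e_1$. Condition (C1) follows from $D_{u+m}(p)\le D_u(p+e_1)$. In a single coordinate this reads
\[
\rho^n(u+\epsilon)-\epsilon\le1+\rho^{n+1}(u),\qquad\epsilon\in\{0,\pm1\}.
\]
For $\epsilon\ge0$ the left side is at most $\rho^n(u)$, which suffices. For $\epsilon=-1$, use that $u-1\le\rho(u)$ and that $\rho$ is monotone.

On $\ZZ$, the map $u\mapsto\rho(u+1)$ is the identity for $u\ge0$ and equals $\rho^2$ for $u\le0$, so it commutes with $\rho$. By symmetry $u\mapsto\rho(u+m)$ commutes with $\rho$ on $\ZZ^l$. Therefore $\sigma^{e_1}\alpha_m\sigma^p$ and $\sigma^{p+e_1}\alpha_m$ both send $(x,u)$ to $(\sigma^{D_{u+m}(p+e_1)}x,\rho^{p_1+1}(u+m))$. This is (C2).

For large $p$ we have $D_u(p)=(p,p_1\one-u)$. So $((x,u),n,(y,w))\in\Gg_\Lambda$ if and only if $(x,(n,n_1\one+w-u),y)\in\Gg_\Gamma$, and basic bisections correspond to basic bisections. Thus
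\[
((x,u),(n,m),(y,w))\mapsto\big((x,(n,n_1\one+m+w-u),y),(u,w)\big)
\]
is an isomorphism of $\Gg_\Lambda\rtimes\ZZ^l$ onto the product of $\Gg_\Gamma$ with the full equivalence relation on $\ZZ^l$.
\end{proof}

\section{Crossed products by arbitrary graded actions}\label{sec:graded}

A graded automorphism of an infinite $k$-graph need not have finite range. In this section we show that one extra colour is enough to deal with this.

\begin{theorem}\label{thm:graded}
Let $\Lambda$ be a finitely aligned $k$-graph, let $l\ge0$, and let $\alpha$ be a graded action of $\ZZ^l$ on $\Lambda$. Then $\cp$ is Morita equivalent to the $C^*$-algebra of a row-finite $(k+l+1)$-graph with no sources.
\end{theorem}

We prove this by building a higher-rank Bratteli diagram for any action of a free abelian group of finite rank on an AF groupoid. We call a nonempty second-countable Hausdorff ample groupoid $\Rr$ \emph{AF} if it is principal and every finite set of compact open bisections generates a finite inverse semigroup. See \cite{CHLS} for the usual definitions; we use only the one just given.

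A \emph{system of matrix units} is a finite set $\Ff$ of disjoint nonempty compact open bisections, closed under inverses and nonempty products, such that every member with equal range and source lies in $\Rr^{(0)}$. We call such members \emph{units}. Two units are \emph{equivalent} if they are the range and source of a member, which is then unique. We say that $\Ff$ \emph{refines} a family of sets if each set in the family is a union of members of $\Ff$.

\begin{lemma}\label{lem:units}
Every finite family of compact open sets in an AF groupoid is refined by a system of matrix units.
\end{lemma}
\begin{proof}
We may assume that the sets are bisections. Let $\Sigma$ be the finite inverse semigroup that they generate, and let $K=\bigcup\Sigma$. Since $\Rr$ is principal and $K\setminus\Rr^{(0)}$ is compact, finitely many compact open subsets of $K\cap\Rr^{(0)}$ suffice to separate $r(\gamma)$ from $s(\gamma)$ for all $\gamma\in K\setminus\Rr^{(0)}$. Add these to the generators of $\Sigma$. This does not change $K$.

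The sets $B\cap\Rr^{(0)}$, $B\in\Sigma$, generate a finite Boolean ring which is invariant under conjugation by $\Sigma$. So each $B\in\Sigma$ carries the atoms in $s(B)$ onto atoms. Let $\Ff$ consist of the sets $BV$ with $B\in\Sigma$ and $V\subset s(B)$ an atom. It refines $\Sigma$ and is closed under inverses and nonempty products. If $BV$ meets $B'V'$, then $V=V'$ meets $B^{-1}B'\cap\Rr^{(0)}$, so is contained in it, and $BV=B'V'$. By the separation property, a member with equal range and source lies in $\Rr^{(0)}$.
\end{proof}

\begin{prop}\label{prp:AF}
Let $\beta$ be an action of $\ZZ^l$ on an AF groupoid $\Rr$, and let $A=C^*(\Rr)\times_{\tilde\beta}\ZZ^l$. There is a row-finite $(l+1)$-graph $\Xi$ with no sources such that $C^*(\Xi)$ is isomorphic to a full corner of $A\otimes\Kk$.
\end{prop}
\begin{proof}
Enumerate the compact open subsets of $\Rr$. By Lemma~\ref{lem:units} there are systems of matrix units $\Ff_0,\Ff_1,\dots$ such that $\Ff_{n+1}$ refines $\Ff_n$, each $\beta_{e_j}(\Ff_n)$, and the $n$th compact open set. For $a\in\NN^{l+1}$ let $a'\in\NN^l$ consist of the first $l$ coordinates of $a$. Then $\Ff_{n+|a|}$ refines $\beta_{a'}(\Ff_n)$. Choose a set $\Vv_n$ containing one unit from each equivalence class in $\Ff_n$.

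Let $\Xi^a$ consist of the triples $(n,a,B)$ such that
\[
B\in\Ff_{n+|a|},\quad s(B)\in\Vv_{n+|a|},\quad r(B)\subset\beta_{a'}(V)\text{ for some }V\in\Vv_n.
\]
The range of this triple is $(n,0,V)$ and its source is $(n+|a|,0,s(B))$. For composable triples put
\[
(n,a,B)(n+|a|,b,B')=(n,a+b,\beta_{b'}(B)B').
\]
The bisection $\beta_{b'}(B)$ is a union of members of $\Ff_{n+|a+b|}$, exactly one of which has source $r(B')$. So the product lies in $\Xi^{a+b}$. Composition is associative because $\beta$ is an action.

To factorise $(n,a+b,B'')$, note that there is a unique unit $W\subset\beta_{a'}(V)$ of $\Ff_{n+|a|}$ with $r(B'')\subset\beta_{b'}(W)$. In any factorisation, $B$ must be the member of $\Ff_{n+|a|}$ with range $W$ and source in $\Vv_{n+|a|}$, and $B'$ must be $\beta_{b'}(B)^{-1}B''$. These choices do give a factorisation. So $\Xi$ is an $(l+1)$-graph. The paths of degree $a$ with range $(n,0,V)$ correspond to the units of $\Ff_{n+|a|}$ which partition $\beta_{a'}(V)$. Hence $\Xi$ is row-finite with no sources.

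For $\xi=(n,a,B)$ define
\[
t_\xi=U_{a'}^*1_B\otimes\theta_{n,n+|a|}\in A\otimes\Kk(\ell^2(\NN)).
\]
The $t_v$ are nonzero mutually orthogonal projections, and $t_\xi^*t_\xi=t_{s(\xi)}$. The identity $1_BU_{b'}^*=U_{b'}^*1_{\beta_{b'}(B)}$ gives (TCK2). The projections $t_\xi t_\xi^*=1_{\beta_{-a'}(r(B))}\otimes\theta_{n,n}$, for $\xi\in v\Xi^a$, sum to $t_v$. So $\{t_\xi\}$ is a Cuntz-Krieger family. Let $z\in\TT^{l+1}$ act on $A\otimes\Kk$ by fixing $C^*(\Rr)$, multiplying $U_{e_j}^*$ by $z_j\overline{z}_{l+1}$, and multiplying $\theta_{n,q}$ by $z_{l+1}^{q-n}$. This multiplies $t_\xi$ by $z^a$. Hence $s_\xi\mapsto t_\xi$ is injective by the gauge-invariant uniqueness theorem.

Let $P$ be the multiplier projection $\sum_vt_v$. The ideal of $A\otimes\Kk$ generated by the $t_v$ contains $1_W\otimes\Kk$ for every unit $W$ of every $\Ff_n$, so $P$ is full. The corner $P(A\otimes\Kk)P$ contains every $t_\xi$. It is densely spanned by elements $U_m^*1_C\otimes\theta_{n,q}$, where $C$ is a compact open bisection with $r(C)\subset\beta_m(V)$ and $s(C)\subset V'$ for some $V\in\Vv_n$ and $V'\in\Vv_q$.

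Given such an element, choose $a',b'\in\NN^l$ with $a'-b'=m$. Extend them to $a,b\in\NN^{l+1}$ so that $L:=n+|a|=q+|b|$ and $\Ff_L$ refines $\beta_{b'}(C)$. Each member $D\subset\beta_{b'}(C)$ of $\Ff_L$ equals $BB'^{-1}$ for some $B,B'\in\Ff_L$ with common source in $\Vv_L$. Then
\[
t_{(n,a,B)}t_{(q,b,B')}^*=U_{a'}^*1_DU_{b'}\otimes\theta_{n,q}.
\]
Summing over $D$ gives $U_m^*1_C\otimes\theta_{n,q}$. So the $t_\xi$ generate the corner.
\end{proof}

Regard $\ZZ^k\times\ZZ^k$ as the full equivalence relation on $\ZZ^k$. Let $\Rr_\Lambda$ be the clopen subgroupoid of $\Gg_\Lambda\times(\ZZ^k\times\ZZ^k)$ consisting of the elements $((x,q-p,y),p,q)$. The next lemma is a groupoid form of the familiar fact that the crossed product by the gauge action is AF (see \cite[Section~5]{KP}).

\begin{lemma}\label{lem:skew}
The groupoid $\Rr_\Lambda$ is AF.
\end{lemma}
\begin{proof}
It is clearly principal. For $L\in\ZZ^k$ let
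\[
A_L=\lsp\{s_\mu s_\nu^*\otimes\theta_{L-d(\mu),L-d(\nu)}:s(\mu)=s(\nu)\}.
\]
By (TCK3), $A_LA_{L'}\subset A_{L\vee L'}$, and the spanning elements of $A_L$ multiply as matrix units. So $A_L$ is locally finite-dimensional.

Let $S\subset\ZZ^k$ be finite and closed under $\vee$, and let $L_0$ be minimal in $S$. Then $\sum_{L\in S\setminus\{L_0\}}A_L$ is an ideal of $\sum_{L\in S}A_L$, and the quotient is an image of $A_{L_0}$. Local finite-dimensionality passes to extensions, because an ideal of finite codimension in a finitely generated algebra is a finitely generated algebra. By induction on the size of $S$, it follows that $\sum_{L\in\ZZ^k}A_L$ is locally finite-dimensional.

This algebra contains the indicator function of every compact open bisection of $\Rr_\Lambda$. A finite-dimensional space of functions contains only finitely many indicator functions, so the lemma follows.
\end{proof}

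\begin{proof}[Proof of Theorem~\ref{thm:graded}]
Let $\ZZ^{k+l}$ act on $\Rr_\Lambda$ by
\[
\beta_{(n,m)}(\gamma,p,q)=(\alpha_m(\gamma),p+n,q+n).
\]
The map $((\gamma,p,q),(n,m))\mapsto((\gamma,m),p,q-n)$ is an isomorphism of $\Rr_\Lambda\rtimes\ZZ^{k+l}$ onto $(\Gg_\Lambda\rtimes\ZZ^l)\times(\ZZ^k\times\ZZ^k)$. So
\[
C^*(\Rr_\Lambda)\times_{\tilde\beta}\ZZ^{k+l}\cong(\cp)\otimes\Kk.
\]
Now apply Lemma~\ref{lem:skew} and Proposition~\ref{prp:AF}.
\end{proof}

\begin{cor}
\begin{enumerate}
\item The $C^*$-algebra of a finitely aligned $k$-graph is Morita equivalent to that of a row-finite $(k+1)$-graph with no sources.
\item Up to Morita equivalence, the higher-rank graph algebras are exactly the algebras $C^*(\Rr\rtimes\ZZ^l)$ with $\Rr$ an AF groupoid and $l\ge0$.
\item For every action of $\ZZ^l$ on the Cantor set $Y$, the crossed product $C(Y)\times\ZZ^l$ is Morita equivalent to an $(l+1)$-graph algebra.
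\end{enumerate}
\end{cor}
\begin{proof}
Statement (1) is the case $l=0$ of Theorem~\ref{thm:graded}. Its proof and Proposition~\ref{prp:AF} give (2). For (3), regard $Y$ as an AF groupoid consisting only of units.
\end{proof}

\section{Sharpness of the rank and of the group}\label{sec:sharp}

In this section we prove the following two theorems. Neither assumes that a Morita equivalence respects diagonals or gauge actions.

\begin{theorem}\label{thm:rank}
For all $k,l\ge1$ there is a graded action $\alpha$ of $\ZZ^l$ on a row-finite $k$-graph $\Lambda$ with no sources such that $\cp$ is not Morita equivalent to the $C^*$-algebra of any finitely aligned graph of rank at most $k+l$.
\end{theorem}

\begin{theorem}\label{thm:groups}
For a countable group $G$ the following are equivalent.
\begin{enumerate}
\item $G\cong\ZZ^l$ for some $l\ge0$.
\item For every graded action of $G$ on a finitely aligned higher-rank graph, the crossed product is Morita equivalent to a higher-rank graph algebra.
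\item For every action of $G$ by automorphisms of a row-finite $2$-graph with no sources, the crossed product is Morita equivalent to a higher-rank graph algebra.
\end{enumerate}
\end{theorem}

Our main invariant is a preorder on primitive ideals. Write $P\preceq Q$ if every projection in $P\otimes\Kk$ lies in $Q\otimes\Kk$, and $P\approx Q$ if $P\preceq Q\preceq P$. Morita equivalent separable $C^*$-algebras are stably isomorphic. So there is a homeomorphism between their primitive ideal spaces which preserves both $\subset$ and $\preceq$.

Let $\Gg$ be either the groupoid of a $\kappa$-graph, or $\Gg_\Lambda\rtimes\ZZ^l$ for a graded action, with $\kappa=k+l$. Its elements are triples $(x,n,y)$ with $n\in\ZZ^\kappa$. For a unit $x$ with orbit $[x]$, and $z\in\TT^\kappa$, let $P_{x,z}$ be the kernel of the representation on $\ell^2([x])$ given by
\[
\pi_{x,z}(f)\delta_y=\sum_{(y',n,y)\in\Gg}z^nf(y',n,y)\delta_{y'}\qquad(f\in C_c(\Gg)).
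\]
These are the irreducible representations induced from characters of isotropy groups (see \cite{SW}). For a second-countable amenable groupoid, every primitive ideal is induced from an isotropy group \cite{IW}. So the $P_{x,z}$ are exactly the primitive ideals of $C^*(\Gg)$. The map $z\mapsto P_{x,z}$ is an orbit map for the continuous action of $\TT^\kappa$ induced by the gauge action.

The topology of this space is described in general in \cite{CN}, using limits of isotropy groups. We need only the following, which we prove directly by the same idea.

\begin{lemma}\label{lem:prim}
Let $x$ and $y$ be units of $\Gg$.
\begin{enumerate}
\item If $y\in\overline{[x]}$, there is a subgroup $H\le\ZZ^\kappa$ such that $P_{x,z}\subset P_{y,zw}$ for all $z\in\TT^\kappa$ and $w\in H^\perp$. If $\Gg$ is the groupoid of a $\kappa$-graph and $y\notin[x]$, then $H$ can be chosen to contain no strictly positive vector.
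\item We have $P_{x,z}\preceq P_{y,w}$ if and only if $y\in\overline{[x]}$. The $\approx$-classes are the sets $\{P_{x,z}:z\in\TT^\kappa\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $x_i\in[x]$ converging to $y$. By a diagonal argument we may assume that, for each $n$, either $(x_i,n,x_i)\to(y,n,y)$ in $\Gg$ or no subsequence converges in $\Gg$. The vectors $n$ of the first kind form a subgroup $H$. For $f\in C_c(\Gg)$,
\[
\lim_i\langle\pi_{x,z}(f)\delta_{x_i},\delta_{x_i}\rangle=\sum_{n\in H}z^nf(y,n,y)=\int_{H^\perp}\langle\pi_{y,zw}(f)\delta_y,\delta_y\rangle\,dw.
\]
By density, the outer terms agree for all $f\in C^*(\Gg)$. If $f\in P_{x,z}$ is positive, the integrand is continuous and nonnegative with integral zero, so it vanishes. Since $\delta_y$ is cyclic, $P_{x,z}\subset P_{y,zw}$ for all $w\in H^\perp$.

Suppose that $\Gg$ is the groupoid of a $\kappa$-graph and that $n\in H$ is strictly positive. Some $Z(\mu,\nu)$ contains both $(y,n,y)$ and, for large $i$, $(x_i,n,x_i)$. Then $\mu=\nu\eta$ with $d(\eta)=n$, and the only solution of $\mu u=\nu u$ is $u=\eta\eta\eta\cdots$. So $y=x_i\in[x]$.

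(2) If $y\notin\overline{[x]}$, the indicator function of a small compact open neighbourhood of $y$ lies in $P_{x,z}\setminus P_{y,w}$. For the converse, let $e$ be a projection in $C^*(\Gg)\otimes\Kk$. The norm of $(\pi_{x,z}\otimes\operatorname{id})(e)$ is continuous in $z$ and takes values in $\{0,1\}$, so it is constant. Hence $P_{x,z}\approx P_{x,1}$, and (1) gives the converse. Finally, if $P_{y,w}\approx P_{x,1}$, then $x$ and $y$ have the same orbit closure, and $P_{y,w}=P_{x,w}$ by (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $(a_j,b_j)_{j\in\NN}$ enumerate $\ZZ\times\{1,2,\dots\}$. Let $E$ be the directed graph with vertices $v_i$ for $i\in\NN$ and $u_{i,j,t}$ for integers $0\le j\le i$ and $t\le0$, and with the following edges:
\begin{itemize}
\item a loop at each $v_i$;
\item an edge from $u_{i,j,t}$ to $v_i$ whenever $-b_j<t\le0$; and
\item an edge from $u_{j,j,t-b_j}$ to each $u_{i,j,t}$.
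\end{itemize}
It is row-finite with no sources. Let $y_i$ be the infinite path around the loop at $v_i$. For $t\le0$ let $x_{i,j,t}$ be the unique infinite path with range $u_{i,j,t}$. For $t>0$ let $x_{i,j,t}$ be the unique infinite path with range $v_i$ whose shift is $x_{i,j,t-b_j}$. These are all the infinite paths.

The groupoid $\Gg_E$ consists of the elements $(y_i,n,y_i)$ and the isolated points $(x_{i,j,t+nb_j},n,x_{i',j,t})$. A basic neighbourhood of $(y_i,n,y_i)$ is obtained by adjoining the points $(x_{i,j,t+nb_j},n,x_{i,j,t})$ with $j\le i$ and $t$ large. Hence $h(y_i)=y_i$ and $h(x_{i,j,t})=x_{i,j,t+a_j}$ define a graded automorphism.

Let $\Lambda$ be the cartesian product of $E$ with the one-vertex graph $\NN^{k-1}$, so that $\Lambda^\infty=E^\infty$, and let $\alpha_m=h^{m_1}$. For $g=(n,m)\in\ZZ^{k+l}$ put $\ell_j(g)=b_jn_1+a_jm_1$. Then $\Gg_\Lambda\rtimes\ZZ^l$ consists of the $(y_i,g,y_i)$ and the $(x_{i,j,t+\ell_j(g)},g,x_{i',j,t})$. Write $x_j=x_{j,j,0}$. Each $\{y_i\}$ is a closed orbit, and it lies in $\overline{[x_j]}$ when $i\ge j$. We claim that
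\begin{equation}\label{eq:central}
\text{if }\ell_j(g)=0\text{ and }P_{x_j,z}\subset P_{y_i,w},\text{ then }z^g=w^g.
\end{equation}
To see this, let $B$ be the compact open bisection consisting of $(y_i,g,y_i)$ and the points $(x_{i,j',t+\ell_{j'}(g)},g,x_{i,j',t})$ with $j'\le i$ and $t>0$. The element $1_B-z^g1_{s(B)}$ lies in $P_{x_j,z}$, and $\pi_{y_i,w}$ sends it to $w^g-z^g$.

Suppose that $\cp$ is Morita equivalent to $C^*(\Gamma)$, where $\Gamma$ has rank $\kappa\le k+l$. Identify the two primitive ideal spaces, and write $Q_{x,z}$ for the primitive ideals of $C^*(\Gamma)$. By Lemma~\ref{lem:prim}(2) there are $x_j',y_i'\in\partial\Gamma$ with
\[
\{Q_{x_j',z}\}_z=\{P_{x_j,w}\}_w\quad\text{and}\quad\{Q_{y_i',z}\}_z=\{P_{y_i,w}\}_w,
\]
and $y_i'\in\overline{[x_j']}\setminus[x_j']$ for $i\ge j$.

The set $\{P_{y_i,w}\}_w$ is the spectrum $\TT^{k+l}$ of the quotient $C^*(\ZZ^{k+l})$ associated to $\{y_i\}$. So $Q_{y_i',z}=P_{y_i,\omega_i(z)}$ defines a continuous surjection $\omega_i:\TT^\kappa\to\TT^{k+l}$. Being an orbit map, it is the quotient map onto a quotient torus of $\TT^\kappa$ followed by a homeomorphism. Every continuous map from a torus to $\TT$ is homotopic to a unique character. Let $\psi_i(g)\in\ZZ^\kappa$ be the character homotopic to $z\mapsto\omega_i(z)^g$. By the factorisation of $\omega_i$, the homomorphism $\psi_i:\ZZ^{k+l}\to\ZZ^\kappa$ is injective. In particular $\kappa=k+l$.

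Let $g=(n,m)$ with $m_1\ne0$, and choose $j$ with $\ell_j(g)=0$. For each $z$ choose $\zeta(z)$ with $Q_{x_j',z}=P_{x_j,\zeta(z)}$. For $i\ge j$, Lemma~\ref{lem:prim}(1) and \eqref{eq:central} give a subgroup $H_i$, with no strictly positive element, such that
\[
\omega_i(zw)^g=\zeta(z)^g\qquad(z\in\TT^\kappa,\ w\in H_i^\perp).
\]
Taking $w=1$ shows that $\psi_i(g)$ is independent of $i\ge j$. The formula also shows that $z\mapsto\omega_i(z)^g$ descends to the torus $\TT^\kappa/H_i^\perp$. So $\psi_i(g)$ lies in $H_i$, and is not strictly positive.

Finitely many vectors with $m_1\neq0$ generate $\ZZ^{k+l}$. Hence $\psi_i$ equals a fixed injection $\psi$ for all large $i$, and $\psi(n,m)$ is never strictly positive when $m_1\ne0$. But $\psi$ extends to a linear automorphism of $\mathbb R^{k+l}$. The preimage of the open positive orthant is a nonempty open cone, so it contains an integer point with $m_1\ne0$. This is a contradiction.
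\end{proof}

For Theorem~\ref{thm:groups} we treat torsion and torsion-free groups separately.

\begin{lemma}\label{lem:torsion}
For each prime $p$ there is an action of $\ZZ/p\ZZ$ by automorphisms of a finite $2$-graph with no sources whose crossed product is not Morita equivalent to any higher-rank graph algebra.
\end{lemma}
\begin{proof}
Let $K=\ZZ\times\ZZ/p\ZZ$, and let $W_i=K/\ZZ(1,i)$ for $i=0,1$. Let $E$ be the graph with vertices $\{v\}\sqcup W_0\sqcup W_1$, a loop $f$ at $v$, and, for each $w\in W_0\sqcup W_1$, a loop $f_w$ at $w$ and an edge $e_w$ from $w$ to $v$. The group $K$ acts on $E$ by translating $W_0$ and $W_1$. Form the $2$-graph $\Lambda=E\times_\alpha\ZZ$ of Examples~\ref{egs}(1) using the first factor of $K$. The second factor acts on $\Lambda$ through its action on $E$, and the crossed product is $A=C^*(E)\times K$.

Let $O_i$ be the set of infinite paths which end in a loop $f_w$ with $w\in W_i$. Define a representation $\pi_i$ of $A$ on $\ell^2(O_i)$ by letting $s_\lambda$ act by concatenation and setting $U_g\delta_x=\delta_{gx}$. Its image contains the compact operators, so it is irreducible. For $\chi\in\widehat K$, let $\epsilon_\chi$ be the character of $A$ which sends $s_v$ and $s_f$ to $1$, the other vertex and edge generators to $0$, and $U_g$ to $\chi(g)$.

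Suppose that $\chi(1,i)=1$, so that $\chi$ is defined on $W_i$. The unit vectors
\[
\xi_n=(np)^{-1/2}\sum_{t=1}^n\sum_{w\in W_i}\overline{\chi(w)}\,\delta_{f^te_wf_w^\infty}
\]
satisfy $\|\pi_i(a)\xi_n-\epsilon_\chi(a)\xi_n\|\to0$ when $a$ is a generator or the adjoint of one. Hence this holds for all $a\in A$, and $\ker\pi_i\subset\ker\epsilon_\chi$.

Let $\omega$ be a primitive $p$th root of unity, and choose $\chi_j\in\widehat K$ with $\chi_j(0,1)=\omega^j$ for $j=0,1$. The characters $\chi$ with $\chi(0,1)=\omega^j$ form a circle, so the corresponding ideals $\ker\epsilon_\chi$ are all $\approx$-equivalent. For each $i$, one of these characters satisfies $\chi(1,i)=1$. Therefore $\ker\pi_i\preceq\ker\epsilon_{\chi_j}$ for all $i,j\in\{0,1\}$.

Suppose that $A$ is Morita equivalent to a higher-rank graph algebra. By Lemma~\ref{lem:prim}, the ideals $P_{x,1}$ of that algebra meet every $\approx$-class, and among them $\preceq$ implies $\subset$. So $A$ has primitive ideals $P_i\approx\ker\pi_i$ and $Q_j\approx\ker\epsilon_{\chi_j}$ with $P_i\subset Q_j$ for all $i$ and $j$.

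The ideal $P_i$ contains the projections $s_w$ for $w\in W_{1-i}$. Hence $U_{(1,i)}$ is central modulo $P_i$, and so is congruent to a scalar $z_i\in\TT$. The ideal $Q_j$ contains the spectral projections of $U_{(0,1)}$ for the eigenvalues other than $\omega^j$, so $U_{(0,1)}\equiv\omega^j$ modulo $Q_j$. Reducing $U_{(1,1)}=U_{(1,0)}U_{(0,1)}$ modulo $Q_j$ gives $z_1=z_0\omega^j$ for both $j=0$ and $j=1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:torsionfree}
Let $G$ be a countable torsion-free group. If $C^*(G)$ is Morita equivalent to a higher-rank graph algebra $C^*(\Gamma)$, then $G\cong\ZZ^l$ for some $l\ge0$.
\end{lemma}
\begin{proof}
Since $C^*(\Gamma)$ is nuclear, $G$ is amenable. So the canonical trace on $C^*(G)$ is faithful, and $G$ satisfies the Baum--Connes conjecture \cite{HK}. As $G$ is torsion-free, the trace is therefore integer-valued on $K_0(C^*(G))$ \cite[Section~6.3]{Val}. Thus every nonzero projection in $C^*(G)\otimes\Kk\cong C^*(\Gamma)\otimes\Kk$ has positive integer trace, and $C^*(G)$ has no projections other than $0$ and $1$.

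It follows that a compact open subset of $\partial\Gamma$ cannot be split into arbitrarily many nonempty compact open pieces. So $\partial\Gamma$ is discrete. The isotropy groups of $\Gg_\Gamma$ are free abelian of finite rank. Hence $C^*(\Gamma)\otimes\Kk$ is a direct sum of algebras $C(\TT^l)\otimes\Kk$, one for each orbit. There is only one summand, since $C^*(G)$ has no nontrivial central projections.

So $C^*(G)$ is the corner of $C(\TT^l)\otimes\Kk$ determined by a projection, whose rank is constant on $\TT^l$. The trivial representation of $G$ shows that this rank is $1$. Hence $G$ is abelian and $\widehat G$ is homeomorphic to $\TT^l$. The dual of a compact connected abelian group is isomorphic to its first integral \v Cech cohomology group, so $G\cong\ZZ^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
Theorem~\ref{thm:graded} shows that (1) implies (2), and (3) is a special case of (2). Assume (3). Suppose that $G$ has a subgroup $F$ of prime order, and let $F$ act on $\Lambda$ as in Lemma~\ref{lem:torsion}. Then $G$ acts on the induced $2$-graph $(G\times\Lambda)/F$, which is a disjoint union of copies of $\Lambda$ indexed by $G/F$. By Green's imprimitivity theorem \cite[Chapter~4]{Wil}, the crossed product is Morita equivalent to $C^*(\Lambda)\times F$. This contradicts (3), so $G$ is torsion-free.

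Now apply (3) to the trivial action on the $2$-graph $\Omega_2$ of \cite{KP}, whose algebra is $\Kk$. Lemma~\ref{lem:torsionfree} then gives (1).
\end{proof}

\begin{rmk}\label{rmk:klein}
The groupoid of a single loop is the group $\ZZ$. The crossed product by its automorphism $n\mapsto-n$ is the $C^*$-algebra of the fundamental group of the Klein bottle. By Lemma~\ref{lem:torsionfree}, this is not Morita equivalent to a higher-rank graph algebra. So Theorem~\ref{thm:graded} does not extend to all groupoid automorphisms.
\end{rmk}

\section{$K$-theory and Kirchberg algebras}\label{sec:K}

The obstructions in Section~\ref{sec:sharp} all occur in nonsimple algebras. In this section we show that they disappear for UCT Kirchberg algebras, where rank $2$ is always enough. Rank $1$ is not, since the $K_1$-group of a graph algebra is free; see \cite{Sz} for the range of the invariant in that case.

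\begin{theorem}\label{thm:kirchberg}
Every stable Kirchberg algebra satisfying the UCT is isomorphic to the $C^*$-algebra of a row-finite $2$-graph with no sources.
\end{theorem}
\begin{proof}
For commuting endomorphisms $x,y$ of an abelian group $L$, let $H_*(x,y)$ be the homology of the Koszul complex
\[
0\longrightarrow L\xrightarrow{\ \binom{-y}{x}\ }L\oplus L\xrightarrow{\ (x\ \ y)\ }L\longrightarrow0.
\]
Let $\Xi$ be a row-finite $2$-graph with no sources, and put $M_i(v,w)=|v\Xi^{e_i}w|$. Evans \cite[Proposition~3.16]{Ev} shows that $K_0(C^*(\Xi))\cong H_0\oplus H_2$ and $K_1(C^*(\Xi))\cong H_1$, where $H_*=H_*(1-M_1^t,1-M_2^t)$ is computed on the free abelian group $\ZZ\Xi^0$. Fix countable abelian groups $G_0$ and $G_1$. By the Kirchberg--Phillips theorem \cite[Theorem~8.4.1]{Ror}, it suffices to find $\Xi$ such that $(H_0,H_1,H_2)=(G_0,G_1,0)$ and $C^*(\Xi)$ is a stable UCT Kirchberg algebra.

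We first obtain this homology from integer matrices. For $i=0,1$ choose an injective endomorphism $x_i$ of $\ZZ\NN$ with cokernel $G_i$. Let $y_0$ and $y_1$ be the forward and backward shifts on $\ZZ\NN$. The two-term complex determined by $y_i$ is homotopy equivalent to $\ZZ$ in degree $i$. So $H_*(x_i\otimes1,1\otimes y_i)$ is $G_i$, concentrated in degree $i$. Take the direct sum over $i$ and enumerate a basis. This gives commuting column-finite integer matrices $A$ and $B$, indexed by $\NN$, with $H_*(1-A,1-B)=(G_0,G_1,0)$.

Next we make the matrices nonnegative without changing the homology. Let
\[
\pi=\begin{pmatrix}1&0&-1\\-1&0&1\\0&0&0\end{pmatrix}\quad\text{and}\quad J=\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix},
\]
so that $\pi^2=\pi$ and $\pi J=J\pi=0$. Let $S$ be the $\NN\times\NN$ matrix with entries $1$ on the three central diagonals and $0$ elsewhere. Put $P=|A|+|B|+2S$, with absolute values taken entrywise, and
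\[
\widetilde A=A\otimes\pi+P\otimes J,\qquad\widetilde B=B\otimes\pi+2P\otimes J.
\]
These matrices commute, are column-finite, and dominate $2S\otimes J$ entrywise. They preserve both summands of
\[
\ZZ\NN\otimes\ZZ^3=(\ZZ\NN\otimes\pi\ZZ^3)\oplus(\ZZ\NN\otimes\ker\pi).
\]
Since $\pi$ has rank one, they act on the first summand as $A$ and $B$. On the second, $2(1-\widetilde A)-(1-\widetilde B)=1$. Since $x$ and $y$ always annihilate $H_*(x,y)$, the second summand contributes no homology. Thus $H_*(1-\widetilde A,1-\widetilde B)=(G_0,G_1,0)$.

Form the $2$-coloured graph with vertices $\NN\times\{1,2,3\}$ and matrices $M_1=\widetilde A^t$ (blue) and $M_2=\widetilde B^t$ (red). Since these commute, there are bijections between the blue-red and red-blue paths joining each pair of vertices. Any choice of such bijections determines a $2$-graph \cite[Section~6]{KP}. Each vertex carries at least two loops of each colour. Fix blue loops $f_0,f_1$ and red loops $g_0,g_1$ at one vertex $v$, and choose the bijections so that $f_ig_j=g_jf_i$ for all $i,j$. The resulting $2$-graph $\Xi$ is row-finite, has no sources, and is strongly connected, hence cofinal.

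The four chosen loops generate the cartesian product of two $1$-graphs, each with one vertex and two edges. So a pair of binary sequences, neither eventually periodic, determines a path $x\in v\Xi^\infty$ whose shifts $\sigma^n(x)$ are all distinct. By strong connectivity, every vertex is the range of such a path. Hence $C^*(\Xi)$ is simple \cite[Proposition~4.8]{KP}. The loops make every vertex projection infinite, so $C^*(\Xi)$ is purely infinite \cite[Section~5]{BCS}. It is nuclear and satisfies the UCT \cite[Theorem~5.5]{KP}. It is nonunital because $\Xi^0$ is infinite, and so it is stable \cite[Section~4.1]{Ror}.
\end{proof}

\begin{cor}
Let a countable amenable group $G$ act by arbitrary automorphisms on the groupoid of a finitely aligned $k$-graph $\Lambda$. If $C^*(\Lambda)\times G$ is simple and purely infinite, then it is Morita equivalent to the $C^*$-algebra of a row-finite $2$-graph with no sources. Moreover, every stable UCT Kirchberg algebra is isomorphic to such a crossed product, with $\Lambda$ a row-finite $1$-graph and $G=\ZZ$ acting by block codes.
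\end{cor}
\begin{proof}
The groupoid $\Gg_\Lambda\rtimes G$ is amenable, so its $C^*$-algebra is nuclear and satisfies the UCT \cite{Tu}. The first statement now follows from Theorem~\ref{thm:kirchberg}. For the second, combine Theorem~\ref{thm:kirchberg} with the case $k=l=1$ of Theorem~\ref{thm:converse}.
\end{proof}

\end{document}
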